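\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{\LARGE\bf Extended states and bifurcation from the spectrum\\ for nonlinear Schr\"odinger equations in ergodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
\small {\bf Abstract:}
We study the equation
$$-\Delta u+V(x)u=\lambda u\pm a(x)|u|^{p-2}u\quad\text{in }\R^N,$$
where $p>2$ is subcritical and the bounded coefficients $V$ and $a$, with $\inf a>0$, are stationary and ergodic, for instance almost periodic. We impose no regularity, smallness, independence or spectral condition. In the focusing case there are infinitely many ergodic stationary solutions for each $\lambda\in\R$, and almost every realization of the medium carries infinitely many entire solutions of positive, finite mean energy. For either sign, stationary solutions with vanishing energy per unit of Morse index bifurcate from zero precisely at the points of the spectrum of $-\Delta+V$. They also do so at fixed frequency, for almost every $\lambda$ with respect to the continuous part of the density of states.
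\end{minipage}
\end{center}

\section{Introduction}

This paper deals with existence and bifurcation of entire solutions of nonlinear Schr\"odinger equations whose coefficients have no periodicity and no limit at infinity. We consider
\begin{equation}\label{eq}
-\Delta u+V(x)u=\lambda u+\sigma a(x)|u|^{p-2}u\quad\text{in }\R^N,
\end{equation}
where $N\ge1$, $\lambda\in\R$ and $2<p<2^*$, with $2^*=\frac{2N}{N-2}$ if $N\ge3$ and $2^*=\infty$ otherwise. The sign $\sigma=1$ is the focusing case and $\sigma=-1$ the defocusing one. Equation \eqref{eq} describes standing light or matter waves in an inhomogeneous medium. By a solution we mean a real weak solution in $H^1_{loc}(\R^N)$.

For \emph{periodic} coefficients the theory is well developed. Solutions in $H^1(\R^N)$ exist below the spectrum \cite{CZR} and in its gaps \cite{KS,P2}, and their bifurcation from the edge of a gap is studied in \cite{HKS}. Decaying solutions at the opposite edge were found in \cite{BD}. Solutions which do not decay are obtained by working on a torus; see \cite{LNN} for many such constructions in the autonomous case.

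Much less is known for \emph{almost periodic} coefficients. In dimension one, Serra, Tarallo and Terracini \cite{STT} proved the existence of homoclinic solutions. For $N\ge2$, concentration-compactness yields a solution only for some element of the hull of the coefficients. Further results need a nondegeneracy condition \cite{AC} or hold for generic coefficients \cite{ACM}. Spradlin's almost periodic function without local minima \cite{Sp} shows one of the obstacles. Non-decaying solutions are available for monotone problems \cite{P1}, and positive ones for nonlinearities of logistic type \cite{BHR}, but neither method applies to the focusing equation. In \emph{random} media, localized solutions of lattice models were constructed in \cite{AF}, while \cite{CDL} exhibits a semilinear equation with almost surely no global nonnegative solution.

Two basic questions thus arise. Does the focusing equation have any nontrivial entire solution in a typical realization of a general almost periodic or ergodic medium? And is there an analogue of the small nonlinear Bloch waves, although the linear operator may have no extended states at all? We know of no previous answer in this generality. We answer both questions affirmatively. Our solutions do not decay, and we do not settle the corresponding problem in $H^1(\R^N)$.

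Fix $M\ge1$. We make the following assumptions.
\begin{itemize}
\item[$(H_1)$] The medium $\omega=(V,a)$ belongs to
$$\Omega=\{(V,a)\in L^\infty(\R^N)^2:\ |V|\le M,\ M^{-1}\le a\le M\},$$
which is compact and metrizable in the weak-$*$ topology.
\item[$(H_2)$] Its law $\PP$ is a Borel probability measure on $\Omega$, invariant and ergodic under the translations $\tau_x\omega=\omega(\cdot+x)$, $x\in\R^N$.
\end{itemize}
This covers almost periodic coefficients, with the Haar measure of their hull. After a uniformly random shift it also covers bounded $\Z^N$-ergodic models, such as alloy type potentials. Set $Q_\ell=(-\ell/2,\ell/2)^N$ and $X=\Omega\times L^p_{loc}(\R^N)$. Translations act continuously on the Polish space $X$.

\begin{definition}
A \emph{stationary solution} of \eqref{eq} is a translation invariant probability measure $\mu$ on $X$, with first marginal $\PP$, such that $u$ solves \eqref{eq} in the medium $\omega$ for $\mu$-a.e.\ $(\omega,u)$, and the \emph{mean energy}
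$$\cE(\mu)=\int_X\int_{Q_1}a|u|^p\,dx\,d\mu$$
is finite. It is \emph{nontrivial} if $\cE(\mu)>0$, and \emph{ergodic} if $\mu$ is ergodic.
\end{definition}

Our first result holds for every frequency, whether it lies in a gap, at an edge or inside the spectrum.

\begin{theorem}\label{th1}
Assume $(H_1)$--$(H_2)$, and let $\sigma=1$, $\lambda\in\R$. There are $E_0,C>0$, depending only on $N,p,M,\lambda$, such that for every $E\ge E_0$ equation \eqref{eq} has an ergodic stationary solution $\mu$ with
$$E\le\cE(\mu)\le CE.$$
In particular, for $\PP$-a.e.\ $\omega$ there is a sequence of solutions $u_j$ of \eqref{eq} for which the means $\lim_{L\to\infty}L^{-N}\int_{Q_L}a|u_j|^p$ exist, are finite, and tend to $\infty$ with $j$.
\end{theorem}

We turn to small solutions. Let $m$ be the density of states measure of $-\Delta+V$. Its support $\Sigma$ is the almost sure spectrum. In Section 2 we attach to each stationary solution a number $\cD(\mu)\ge0$, the \emph{relative index density}. It counts, per unit volume, the eigenvalues of the linearized operator which the nonlinear term has moved across zero. It vanishes for the trivial solution.

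\begin{definition}
We call $\lambda_0$ a \emph{bifurcation point} if there are $\lambda_n\to\lambda_0$ and ergodic stationary solutions $\mu_n$ with frequency $\lambda_n$ such that $\cD(\mu_n)>0$ and $\cE(\mu_n)/\cD(\mu_n)\to0$.
\end{definition}

By Lemma \ref{lmD} below, such $\mu_n$ are nontrivial and $\cE(\mu_n)\to0$. The quotient serves to distinguish bifurcation from a dilute array of large bumps, whose mean energy is also small.

\begin{theorem}\label{th2}
Assume $(H_1)$--$(H_2)$ and let $\sigma=\pm1$. The set of bifurcation points of \eqref{eq} coincides with $\Sigma$.
\end{theorem}

At most points of the spectrum the frequency need not vary. We write $J(\lambda,t)$ for the open interval with endpoints $\lambda$ and $t$.

\begin{theorem}\label{th3}
Assume $(H_1)$--$(H_2)$, let $\sigma=\pm1$, and suppose that
\begin{equation}\label{cond}
\limsup_{\delta\to0^+}\ \delta^{-\frac p{p-2}}\,m\big(J(\lambda,\lambda+\sigma\delta)\big)=\infty .
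\end{equation}
Then there are nontrivial ergodic stationary solutions $\mu_n$, all with frequency $\lambda$, such that $\cE(\mu_n)\to0$ and $\cE(\mu_n)/\cD(\mu_n)\to0$. Condition \eqref{cond} holds for almost every $\lambda$ with respect to the non-atomic part of $m$.
\end{theorem}

We recall that $m$ has no atoms when $N\le3$ \cite{BK}. The spectral type plays no role in Theorems \ref{th2} and \ref{th3}, so they apply in particular in the regime of Anderson localization. For $\sigma=-1$ the solutions we construct are moreover bounded.

The proofs use min-max solutions in large cubes whose Morse index is proportional to the volume. Their energy is at most proportional to the volume too, so their averages over translations converge to a stationary solution. The difficulty is that the energy may concentrate on a vanishing fraction of the cube and disappear in the limit. The Morse index cannot do so, because locally it grows sublinearly in the energy. It survives the limit and the ergodic decomposition, and shows that the solution is nontrivial. Combining min-max index estimates \cite{LS,Vi} with semiclassical eigenvalue bounds is an idea of Bahri and Lions \cite{BL} and Tanaka \cite{T}, who used it in a fixed bounded domain. The eigenvalue bound we need is due to Birman and Solomyak \cite{BS}.

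Section 2 introduces the index density. In Section 3 we construct stationary solutions and prove Theorem \ref{th1}. Theorems \ref{th2} and \ref{th3} are proved in Section 4, and Section 5 collects some remarks.

\medskip\noindent Throughout the paper:
\begin{itemize}
\item $r=\frac p{p-2}>1$ and $\theta=\frac N{2r}$. The condition $p<2^*$ is equivalent to $\theta<1$.
\item $C_0=M^{2/(p-2)}$, while $C,c$ are positive constants which may change from line to line.
\item Eigenvalues are counted with multiplicity, and those of a quadratic form are taken with respect to the $L^2$ norm.
\end{itemize}

\section{The functional framework}

We first recall the standard facts on the density of states that we need.

\begin{proposition}[\cite{PF,DIM}]\label{IDS}
There is a nondecreasing, right continuous function $\cN:\R\to[0,\infty)$ with the following property. If $\cN$ is continuous at $t$, the number of eigenvalues $\le t$ of $-\Delta+V$ in $Q_L$, with either Dirichlet or Neumann conditions, divided by $L^N$, converges to $\cN(t)$ almost surely and in $L^1(\PP)$ as $L\to\infty$. The spectrum of $-\Delta+V$ in $L^2(\R^N)$ is almost surely the support $\Sigma$ of $m=d\cN$.
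\end{proposition}

Comparison with $-\Delta\pm M$ gives
\begin{equation}\label{weyl}
c\,(t-M)_+^{N/2}\le\cN(t)\le C(t+M)_+^{N/2}.
\end{equation}

If $K$ is a cube and $W\in L^r(K)$, then $|\int_KW\varphi^2|\le\|W\|_{L^r}\|\varphi\|_{L^p}^2$. Since $H^1(K)$ is compactly embedded in $L^p(K)$, the form $\int_K|\nabla\varphi|^2-W\varphi^2$ is bounded below and has discrete spectrum. We include a proof of the next estimate, which comes from \cite{BS}.

\begin{lemma}\label{lmBS}
Let $K$ be a cube of side $\ell$ and $0\le W\in L^r(K)$. The form $\int_K|\nabla\varphi|^2-W\varphi^2$ on $H^1(K)$ has at most
$$1+C\ell^N\Big(\ell^{-N}\int_KW^r\Big)^\theta$$
nonpositive eigenvalues, where $C=C(N,p)$.
\end{lemma}
\begin{proof}
If $K'\subset K$ is a cube of side $h$ and $\varphi$ has zero mean on $K'$, the H\"older and Sobolev--Poincar\'e inequalities give
$$\int_{K'}W\varphi^2\le C_1h^{2-N/r}\|W\|_{L^r(K')}\int_{K'}|\nabla\varphi|^2 .$$
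Call a dyadic subcube $K'$ bad if $C_1h^{2-N/r}\|W\|_{L^r(K')}>\frac12$, and put $A=(2C_1)^r\ell^{2r-N}\int_KW^r$. The number of bad cubes of side $2^{-j}\ell$ is at most
$$\min\{2^{jN},\,2^{-j(2r-N)}A\}.$$
Since $2r>N$, summing over $j$ shows that there are at most $CA^\theta$ bad cubes in all. Starting from $K$, split each bad cube into $2^N$ equal cubes and repeat. This gives a partition of $K$ into at most $1+2^NCA^\theta$ cubes, none of them bad. The form is positive on every $\varphi\ne0$ having zero mean on each of these cubes, and the bound follows.
\end{proof}

For $(\omega,u)\in X$, the linearization of \eqref{eq} is described by the form
\begin{equation}\label{q}
q(\varphi)=\int|\nabla\varphi|^2+(V-\lambda-\sigma W_u)\varphi^2,\qquad W_u=(p-1)a|u|^{p-2}.
\end{equation}
Note that $W_u^r\le Ca|u|^p$. We define $n_\ell(\omega,u)$ as
\begin{itemize}
\item the number of nonpositive eigenvalues of $q$ on $H^1(Q_\ell)$, if $\sigma=1$;
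\item the number of negative eigenvalues of $q$ on $H^1_0(Q_\ell)$, if $\sigma=-1$.
\end{itemize}

\begin{lemma}\label{lmn}
Let $\ell\ge1$. The function $n_\ell$ is upper semicontinuous on $X$ if $\sigma=1$. It is lower semicontinuous and bounded if $\sigma=-1$. In both cases
\begin{equation}\label{nbound}
\ell^{-N}n_\ell(\omega,u)\le C\Big(1+\ell^{-N}\int_{Q_\ell}a|u|^p\Big)^\theta,
\end{equation}
where $C$ depends only on $N,p,M$ and an upper bound for $|\lambda|$.
\end{lemma}
\begin{proof}
If $(\omega_j,u_j)\to(\omega,u)$ in $X$, the potentials in \eqref{q} converge weakly in $L^r(Q_\ell)$. The set $\{\varphi^2:\|\varphi\|_{H^1(Q_\ell)}\le1\}$ is precompact in $L^{p/2}(Q_\ell)$, the dual of $L^r(Q_\ell)$. Hence the forms converge uniformly on the unit ball of $H^1(Q_\ell)$, and each eigenvalue converges by the min-max principle. This proves the semicontinuity. The bounds follow from Lemma \ref{lmBS}, with $W=M+|\lambda|+W_u$ if $\sigma=1$ and $W=M+|\lambda|$ if $\sigma=-1$.
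\end{proof}

Let $\mu$ be a stationary solution. By Dirichlet--Neumann bracketing and invariance, the sequence $2^{-jN}\int n_{2^j}\,d\mu$ is nonincreasing if $\sigma=1$ and nondecreasing if $\sigma=-1$. We denote its limit by $i(\mu)$ and set
$$\cD(\mu)=i(\mu)-\cN(\lambda)\quad\text{if }\sigma=1,\qquad \cD(\mu)=\cN(\lambda^-)-i(\mu)\quad\text{if }\sigma=-1 .$$

\begin{lemma}\label{lmD}
Let $\mu$ be a stationary solution.
\begin{itemize}
\item[$(i)$] If $\cE(\mu)=0$, then $\cD(\mu)=0$.
\item[$(ii)$] $0\le\cD(\mu)\le C(1+\cE(\mu))^\theta$, with $C$ locally uniform in $\lambda$.
\item[$(iii)$] If $\mu=\int\mu_z\,d\pi(z)$ is the ergodic decomposition of $\mu$, then $\pi$-a.e.\ $\mu_z$ is a stationary solution, and
$$\cE(\mu)=\int\cE(\mu_z)\,d\pi,\qquad\cD(\mu)=\int\cD(\mu_z)\,d\pi .$$
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Here $u=0$ almost surely. For $\sigma=1$, the value $i(\mu)$ is, as a function of $\lambda$, an infimum of nondecreasing right continuous functions. It is therefore nondecreasing and right continuous. By Proposition \ref{IDS} it equals $\cN$ on a dense set, hence everywhere. For $\sigma=-1$ it is a supremum of nondecreasing left continuous functions, and in the same way equals $\cN(\lambda^-)$.

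$(ii)$ Since $W_u\ge0$, we have $\sigma n_\ell(\omega,u)\ge\sigma n_\ell(\omega,0)$, so $\cD\ge0$ by $(i)$. The upper bound follows from \eqref{nbound} and Jensen's inequality if $\sigma=1$, and from $\cD\le\cN(\lambda)$ and \eqref{weyl} if $\sigma=-1$.

$(iii)$ The decomposition exists by \cite{Va}. The first marginals of the $\mu_z$ are invariant and their average is the ergodic measure $\PP$, so almost all of them equal $\PP$. Almost every $\mu_z$ is concentrated on solutions and has finite mean energy. The formula for $\cE$ is immediate. The one for $\cD$ follows by monotone convergence in $j$.
\end{proof}

\section{Existence of stationary solutions}

We begin with the Dirichlet problem in a cube. The constant in the following energy bound does not depend on the cube or on the position of $\lambda$ in the spectrum.

\begin{lemma}\label{lmcube}
Let $\omega\in\Omega$, let $Q$ be a cube, and let $t_1\le t_2\le\dots$ be the Dirichlet eigenvalues of $-\Delta+V$ in $Q$. Suppose that $\sigma(t_k-\lambda)>0$. Then \eqref{eq} has a solution $v\in H^1_0(Q)$ in $Q$ such that
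\begin{equation}\label{en}
\int_Qa|v|^p\le C_0|t_k-\lambda|^r|Q|,
\end{equation}
and the form \eqref{q} at $v$ has at least $k-1$ nonpositive and at most $k$ negative eigenvalues on $H^1_0(Q)$.
\end{lemma}
\begin{proof}
Let $e_j$ be the eigenfunctions, $E_n=\operatorname{span}\{e_1,\dots,e_n\}$, and let $F_k$ be the closed span of $\{e_j:j\ge k\}$ in $H^1_0(Q)$. Put
$$q_0(u)=\int_Q|\nabla u|^2+(V-\lambda)u^2,\qquad R(u)=q_0(u)\Big(\int_Qa|u|^p\Big)^{-2/p}.$$
By H\"older's inequality,
\begin{equation}\label{hold}
\int_Qu^2\le(C_0|Q|)^{1/r}\Big(\int_Qa|u|^p\Big)^{2/p}.
\end{equation}
In particular $R$ is bounded below.

\emph{Step 1: finite dimension.} For $n\ge k$, $R$ is a $C^2$ function on the projective space $P(E_n)$. Let $\nu_n$ be the infimum of the numbers $s$ for which $\{R\le s\}$ carries the nonzero class of $H_{k-1}(P(E_n);\Z_2)$. This class is carried by $P(E_k)$. It is not carried by the complement of $P(F_k\cap E_n)$, which deformation retracts onto $P(E_{k-1})$. Hence
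\begin{equation}\label{mm}
\inf_{F_k\setminus\{0\}}R\le\nu_n\le\max_{E_k\setminus\{0\}}R .
\end{equation}
For a smooth Morse function, the min-max value of a homology class of degree $k-1$ is attained at a critical point of index $k-1$. Min-max values are continuous under uniform convergence. Approximating $R$ in $C^2$ by Morse functions, we find a critical point $u_n\in E_n$ at level $\nu_n$ whose Hessian on $P(E_n)$ has at least $k-1$ nonpositive and at most $k-1$ negative eigenvalues.

Normalize $\int_Qa|u_n|^p=1$. On the hyperplane $\{\varphi\in E_n:\int_Qa|u_n|^{p-2}u_n\varphi=0\}$ the Hessian equals $2b_n$, where
$$b_n(\varphi)=q_0(\varphi)-(p-1)\nu_n\int_Qa|u_n|^{p-2}\varphi^2 .$$
Thus $b_n$ has at least $k-1$ nonpositive and at most $k$ negative eigenvalues on $E_n$.

\emph{Step 2: the limit $n\to\infty$.} By \eqref{mm} and \eqref{hold}, $(u_n)$ is bounded in $H^1_0(Q)$. Along a subsequence $\nu_n\to\nu$, and $u_n\to u$ weakly in $H^1_0(Q)$ and strongly in $L^p(Q)$. Then $\int_Qa|u|^p=1$ and
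$$-\Delta u+(V-\lambda)u=\nu a|u|^{p-2}u\quad\text{in }Q.$$
The forms $b_n$ converge in norm on $H^1_0(Q)$ to the corresponding form $b$. By the min-max principle, $b$ has at least $k-1$ nonpositive eigenvalues. If $b$ were negative definite on a subspace of dimension $k+1$, so would be $b_n$ on a nearby subspace of $E_n$ for large $n$. Hence $b$ has at most $k$ negative eigenvalues.

\emph{Step 3: sign and size of $\nu$.} If $t_k>\lambda$, then $q_0$ is coercive on $F_k$, so $\inf_{F_k\setminus\{0\}}R>0$. Moreover $q_0(\varphi)\le(t_k-\lambda)\int\varphi^2$ on $E_k$. If $t_k<\lambda$, then $q_0$ is negative definite on $E_k$, and $q_0(\varphi)\ge(t_k-\lambda)\int\varphi^2$ on $F_k$. In both cases \eqref{mm} and \eqref{hold} give
$$0<\sigma\nu\le|t_k-\lambda|\,(C_0|Q|)^{1/r}.$$
The function $v=|\nu|^{1/(p-2)}u$ solves \eqref{eq} in $Q$, satisfies $\int_Qa|v|^p=|\nu|^r$, and has linearization $b$.
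\end{proof}

Next we let the cube grow, with $k$ proportional to its volume.

\begin{proposition}\label{prlim}
Let $t$ be a continuity point of $\cN$ with $\sigma(t-\lambda)>0$, and suppose that $d:=m(J(\lambda,t))>0$. Then there is a stationary solution $\mu$ with
$$\cE(\mu)\le C_0|t-\lambda|^r,\qquad\cD(\mu)\ge d .$$
If $\sigma=-1$, then $|u|^{p-2}\le M(M+|\lambda|)$ for $\mu$-a.e.\ $(\omega,u)$.
\end{proposition}
\begin{proof}
\emph{Step 1: approximate solutions.} Since $d>0$, there is a continuity point $t'\in J(\lambda,t)$ with $\cN(t')\ne\cN(t)$. Fix $\omega$ for which the Dirichlet limits in Proposition \ref{IDS} hold at $t$ and $t'$, and for which
\begin{equation}\label{gen}
L^{-N}\int_{Q_L}\delta_{\tau_x\omega}\,dx\to\PP\quad\text{weakly as }L\to\infty .
\end{equation}
Almost every $\omega$ satisfies \eqref{gen}, by the ergodic theorem and the separability of $C(\Omega)$.

Let $k_L$ be the number of Dirichlet eigenvalues $\le t$ in $Q_L$, increased by one if $\sigma=-1$. Then $k_L/L^N\to\cN(t)$, and the eigenvalue $t_{k_L}$ lies between $t'$ and $t$ for large $L$. Let $v_L$ be the solution in $Q_L$ given by Lemma \ref{lmcube} with $k=k_L$, extended by zero. From \eqref{en}, and by testing the equation with $v_L$, we obtain
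\begin{equation}\label{bounds}
\int a|v_L|^p\le C_0|t-\lambda|^rL^N,\qquad\|v_L\|^2_{H^1(\R^N)}\le CL^N .
\end{equation}
If $\sigma=-1$, testing with $(\pm v_L-s)_+$, where $s^{p-2}=M(M+|\lambda|)$, also gives $|v_L|\le s$.

\emph{Step 2: the limit measure.} Define probability measures on $X$ by
$$\mu_L=L^{-N}\int_{Q_L}\delta_{\tau_x(\omega,v_L)}\,dx .$$
By \eqref{bounds} and Fubini's theorem, for every $\ell$,
\begin{equation}\label{mean}
\int\!\!\int_{Q_\ell}a|u|^p\,dx\,d\mu_L\le C_0|t-\lambda|^r\ell^N,\qquad\int\|u\|^2_{H^1(Q_\ell)}\,d\mu_L\le C\ell^N .
\end{equation}
For any constants $A_\ell$, the set $\{u:\|u\|_{H^1(Q_\ell)}\le A_\ell\text{ for all }\ell\in\mathbb N\}$ is compact in $L^p_{loc}$. By Chebyshev's inequality $(\mu_L)$ is therefore tight, and a sequence $\mu_L$, $L\to\infty$, converges weakly to some $\mu$.

The measure $\mu$ is invariant, because $|Q_L\triangle(Q_L+y)|=o(L^N)$ for each $y$. Its first marginal is $\PP$ by \eqref{gen}. The integrands in \eqref{mean} are nonnegative and lower semicontinuous on $X$, so both bounds pass to $\mu$. Thus $u\in H^1_{loc}$ almost surely and $\cE(\mu)\le C_0|t-\lambda|^r$. The bound $|u|\le s$ for $\sigma=-1$ is a closed condition and passes to $\mu$ as well.

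For $\varphi\in C_0^\infty(\R^N)$, the set of $(\omega,u)$ such that
$$\int -u\Delta\varphi+(V-\lambda)u\varphi-\sigma a|u|^{p-2}u\varphi=0$$
is closed in $X$. Its $\mu_L$-measure tends to $1$, since the equality holds at $\tau_x(\omega,v_L)$ whenever $x+\operatorname{supp}\varphi\subset Q_L$. Hence its $\mu$-measure is $1$. Letting $\varphi$ run through a countable dense family, we conclude that $\mu$ is a stationary solution.

\emph{Step 3: the index for $\sigma=1$.} Fix $\ell=2^j$ and $y\in Q_\ell$. Cover $Q_L$, up to a null set, by the cubes $x+Q_\ell$ with $x\in(y+\ell\Z^N)\cap Q_{L+\ell}$. By Lemma \ref{lmcube} and Neumann bracketing, $k_L-1$ is at most the sum of $n_\ell(\tau_x(\omega,v_L))$ over these $x$. Averaging in $y$ gives
\begin{equation}\label{br}
k_L-1\le\ell^{-N}\int_{Q_{L+\ell}}n_\ell(\tau_x(\omega,v_L))\,dx .
\end{equation}
By \eqref{nbound} and \eqref{bounds},
$$\int_{Q_{L+\ell}}n_\ell(\tau_x(\omega,v_L))^{1/\theta}\,dx\le C_\ell L^N .$$
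As $1/\theta>1$, H\"older's inequality shows that $Q_{L+\ell}\setminus Q_L$ contributes $o(L^N)$ to \eqref{br}. The same bound shows that $n_\ell$ is uniformly integrable with respect to the measures $\mu_L$. Since $n_\ell$ is upper semicontinuous, dividing \eqref{br} by $L^N$ yields
$$\cN(t)\le\ell^{-N}\limsup_{L}\int n_\ell\,d\mu_L\le\ell^{-N}\int n_\ell\,d\mu .$$
Letting $j\to\infty$ we get $i(\mu)\ge\cN(t)$, that is, $\cD(\mu)\ge\cN(t)-\cN(\lambda)=d$.

\emph{Step 4: the index for $\sigma=-1$.} Now use the cubes of the same grids which are contained in $Q_L$. Dirichlet bracketing gives
$$\ell^{-N}\int_{Q_{L-\ell}}n_\ell(\tau_x(\omega,v_L))\,dx\le k_L .$$
Since $n_\ell$ is bounded and lower semicontinuous, $\ell^{-N}\int n_\ell\,d\mu\le\cN(t)$. Hence $\cD(\mu)\ge\cN(\lambda^-)-\cN(t)=d$.
\end{proof}

The measure just constructed might give most of its mass to the trivial solution. The index allows us to select a suitable ergodic component.

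\begin{proposition}\label{prerg}
Under the assumptions of Proposition \ref{prlim} there is an ergodic stationary solution $\mu$ such that
\begin{equation}\label{key}
\cD(\mu)\ge\frac d2,\qquad\cE(\mu)\le\frac{2C_0|t-\lambda|^r}{d}\,\cD(\mu).
\end{equation}
\end{proposition}
\begin{proof}
Let $\int\mu_z\,d\pi$ be the ergodic decomposition of the solution in Proposition \ref{prlim}, and put $A=\{z:\cD(\mu_z)\ge d/2\}$. By Lemma \ref{lmD}$(iii)$, $\int_A\cD(\mu_z)\,d\pi\ge d/2$. If the second inequality in \eqref{key} failed for a.e.\ $z\in A$, integration would give $\int_A\cE(\mu_z)\,d\pi>C_0|t-\lambda|^r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $t$ be a large continuity point of $\cN$. By \eqref{weyl}, $d=\cN(t)-\cN(\lambda)\ge ct^{N/2}$. Let $\mu$ be given by Proposition \ref{prerg}, and write $\cE=\cE(\mu)$, $\cD=\cD(\mu)$. Lemma \ref{lmD}$(ii)$ gives
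$$ct^{N/2}\le\cD\le C(1+\cE)^\theta .$$
Since $N/2=r\theta$, it follows that $\cE\ge ct^r\ge1$ for large $t$. The second inequality in \eqref{key} then gives
$$\cE\le Ct^{r-N/2}\cD\le Ct^{r(1-\theta)}\cE^\theta,$$
so $\cE\le Ct^r$. Continuity points are dense, and the first assertion follows.

By the ergodic theorem, the set of pairs $(\omega,u)$ such that $u$ is a solution and $L^{-N}\int_{Q_L}a|u|^p\to\cE(\mu)$ has full $\mu$-measure. It contains a $\sigma$-compact set of full measure, whose projection on $\Omega$ has full $\PP$-measure. Applying this to a sequence $E\to\infty$ proves the second assertion.
\end{proof}

\section{Bifurcation from the spectrum}

We first show that a gap on the relevant side of $\lambda$ forces each unit of index to cost a definite amount of energy.

\begin{proposition}\label{prgap}
Let $\eta>0$, and suppose that $m(J(\lambda,\lambda+2\sigma\eta))=0$. Then every stationary solution with frequency $\lambda$ satisfies
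$$\cD(\mu)\le C\,\cE(\mu),$$
where $C$ depends only on $N,p,M,\eta$ and an upper bound $\Lambda$ for $|\lambda|$.
\end{proposition}
\begin{proof}
Let $\varepsilon=\min\{\frac14,\frac{\eta}{4(M+\Lambda)}\}$ and $\ell=2^j$. With integrals over $Q_\ell$, write the form \eqref{q} as
$$q=(1-\sigma\varepsilon)\,q_1+\sigma q_2,$$
where
\begin{align*}
q_1(\varphi)&=\int|\nabla\varphi|^2+(V-\lambda-\sigma\eta)\varphi^2,\\
q_2(\varphi)&=\int\varepsilon|\nabla\varphi|^2+\big(\varepsilon(V-\lambda)+(1-\sigma\varepsilon)\eta-W_u\big)\varphi^2 .
\end{align*}
By the choice of $\varepsilon$,
$$q_2(\varphi)\ge\int\varepsilon|\nabla\varphi|^2+\Big(\frac\eta2-W_u\Big)\varphi^2 .$$

Consider the last form on $H^1(K)$, where $K$ is a unit cube. By the Sobolev inequality it is positive definite if $\int_KW_u^r\le c$, for a small $c>0$. If $\int_KW_u^r>c$, Lemma \ref{lmBS} shows that it has at most
$$1+C\Big(\int_KW_u^r\Big)^\theta\le C\int_KW_u^r$$
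nonpositive eigenvalues. Splitting $Q_\ell$ into unit cubes, we see that $q_2$ is positive definite on a subspace of $H^1(Q_\ell)$ of codimension at most $C\int_{Q_\ell}a|u|^p$.

If $\sigma=1$, then $q$ is positive wherever $q_1$ and $q_2$ are. Therefore $n_\ell(\omega,u)$ exceeds the number of Neumann eigenvalues $\le\lambda+\eta$ of $-\Delta+V$ in $Q_\ell$ by at most $C\int_{Q_\ell}a|u|^p$. We integrate with respect to $\mu$, divide by $\ell^N$ and let $j\to\infty$. Since $\cN$ is constant on $[\lambda,\lambda+2\eta)$, Proposition \ref{IDS} gives
$$i(\mu)\le\cN(\lambda+\eta)+C\cE(\mu)=\cN(\lambda)+C\cE(\mu).$$

If $\sigma=-1$, then $q$ is negative wherever $q_1<0$ and $q_2>0$. Therefore $n_\ell(\omega,u)$ is at least the number of Dirichlet eigenvalues $<\lambda-\eta$, minus $C\int_{Q_\ell}a|u|^p$. In the same way we obtain $i(\mu)\ge\cN(\lambda^-)-C\cE(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
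If $\lambda_0\notin\Sigma$, Proposition \ref{prgap} applies with the same $\eta$ and $C$ to all $\lambda$ near $\lambda_0$. Hence $\lambda_0$ is not a bifurcation point.

Let $\lambda_0\in\Sigma$, and let $I$ be a bounded open interval containing $\lambda_0$, so that $m(I)>0$. Cover $I$ by $n+1$ adjacent intervals of length $|I|/n$ whose endpoints are not atoms of $m$. One of them has measure $d\ge m(I)/(n+1)$. Call its endpoints $\lambda$ and $t$, in the order which makes $\sigma(t-\lambda)>0$. Proposition \ref{prerg} gives an ergodic stationary solution with frequency $\lambda$ such that $\cD>0$ and
$$\frac{\cE}{\cD}\le\frac{2C_0|I|^r}{m(I)}\,\frac{n+1}{n^r}.$$
The right hand side tends to $0$ as $n\to\infty$, because $r>1$. Moreover $|\lambda-\lambda_0|\le2|I|$. Shrinking $I$ and choosing $n$ large for each $I$, we conclude that $\lambda_0$ is a bifurcation point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
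Assume \eqref{cond}. Enlarging $\delta$ slightly if necessary, we find continuity points $t_n\to\lambda$ of $\cN$ with $\sigma(t_n-\lambda)>0$ and
$$|t_n-\lambda|^r/m(J(\lambda,t_n))\to0 .$$
Proposition \ref{prerg} gives ergodic stationary solutions $\mu_n$ with $\cD(\mu_n)>0$ and $\cE(\mu_n)/\cD(\mu_n)\to0$. They are nontrivial by Lemma \ref{lmD}$(i)$. By Lemma \ref{lmD}$(ii)$, $\cE(\mu_n)(1+\cE(\mu_n))^{-\theta}\to0$, and since $\theta<1$ this forces $\cE(\mu_n)\to0$.

It remains to prove the last assertion. We take $\sigma=1$, the other case being symmetric. Let $m_c$ be the non-atomic part of $m$. If \eqref{cond} fails at $\lambda$, then $\lambda$ belongs to one of the closed sets
$$A_j=\{s\in[-j,j]:\ m((s,s+\delta))\le j\delta^r\text{ for all }0<\delta\le1/j\},\qquad j\in\mathbb N .$$
Let $I$ be a closed interval of length $\delta/2$ which meets $A_j$, with $\delta\le1/j$, and let $s=\min(A_j\cap I)$. Then $A_j\cap I\subset[s,s+\delta)$, so $m_c(A_j\cap I)\le j\delta^r$. Covering $[-j,j]$ by $O(1/\delta)$ such intervals gives $m_c(A_j)=O(\delta^{r-1})$. Hence $m_c(A_j)=0$ for every $j$.
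\end{proof}

\section{Final remarks}

The estimates above distinguish the two edges of a spectral gap $(\alpha,\beta)$. Let $\sigma=1$. At $\lambda=\alpha$, Theorem \ref{th1} provides infinitely many solutions, but Proposition \ref{prgap} keeps their energy per unit of index away from zero. At the other edge, suppose that $m([\beta,\beta+\delta))\ge c\delta^\gamma$ for small $\delta$. Applying Proposition \ref{prerg} with $t$ slightly larger than $2\beta-\lambda$, we obtain ergodic solutions $\mu_\lambda$ with
$$\cE(\mu_\lambda)/\cD(\mu_\lambda)=O\big((\beta-\lambda)^{\frac p{p-2}-\gamma}\big)\quad\text{as }\lambda\to\beta^- .$$
For $\gamma=N/2$ this is the exponent familiar from the energy estimate for gap solitons in periodic media, see \cite{P2}.

Several questions are not answered by our method.
\begin{itemize}
\item Theorem \ref{th1} excludes a null set of media. For almost periodic coefficients we do not know whether this set is empty, nor whether square integrable solutions always exist when $N\ge2$.
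\item A stationary solution is a joint law of $\omega$ and $u$. We do not claim that $u$ is a function of $\omega$, and in particular not that $u$ is almost periodic when the medium is.
\item In the focusing case our solutions have finite mean energy, but we do not prove that they are bounded.
\item The oddness of the nonlinearity is essential in Lemma \ref{lmcube}, where it provides homology classes of every degree.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AF} C. Albanese and J. Fr\"ohlich, \emph{Periodic solutions of some infinite-dimensional Hamiltonian systems associated with non-linear partial difference equations I}, Comm. Math. Phys. \textbf{116} (1988), 475--502.

\bibitem{AC} F. Alessio and M. Calanchi, \emph{Homoclinic-type solutions for an almost periodic semilinear elliptic equation on $\R^n$}, Rend. Sem. Mat. Univ. Padova \textbf{97} (1997), 89--111.

\bibitem{ACM} F. Alessio, P. Caldiroli and P. Montecchiari, \emph{Genericity of the existence of infinitely many solutions for a class of semilinear elliptic equations in $\R^N$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{27} (1998), 47--68.

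\bibitem{BL} A. Bahri and P.-L. Lions, \emph{Morse index of some min-max critical points I. Application to multiplicity results}, Comm. Pure Appl. Math. \textbf{41} (1988), 1027--1037.

\bibitem{BD} T. Bartsch and Y. Ding, \emph{On a nonlinear Schr\"odinger equation with periodic potential}, Math. Ann. \textbf{313} (1999), 15--37.

\bibitem{BHR} H. Berestycki, F. Hamel and L. Rossi, \emph{Liouville-type results for semilinear elliptic equations in unbounded domains}, Ann. Mat. Pura Appl. \textbf{186} (2007), 469--507.

\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, \emph{Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$}, Mat. Sb. \textbf{73} (1967), 331--355.

\bibitem{BK} J. Bourgain and A. Klein, \emph{Bounds on the density of states for Schr\"odinger operators}, Invent. Math. \textbf{194} (2013), 41--72.

\bibitem{CZR} V. Coti Zelati and P. H. Rabinowitz, \emph{Homoclinic type solutions for a semilinear elliptic PDE on $\R^n$}, Comm. Pure Appl. Math. \textbf{45} (1992), 1217--1269.

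\bibitem{CDL} J. Coville, N. Dirr and S. Luckhaus, \emph{Non-existence of positive stationary solutions for a class of semi-linear PDEs with random coefficients}, Netw. Heterog. Media \textbf{5} (2010), 745--763.

\bibitem{DIM} S. Doi, A. Iwatsuka and T. Mine, \emph{The uniqueness of the integrated density of states for the Schr\"odinger operators with magnetic fields}, Math. Z. \textbf{237} (2001), 335--371.

\bibitem{HKS} H.-P. Heinz, T. K\"upper and C. A. Stuart, \emph{Existence and bifurcation of solutions for nonlinear perturbations of the periodic Schr\"odinger equation}, J. Differential Equations \textbf{100} (1992), 341--354.

\bibitem{KS} W. Kryszewski and A. Szulkin, \emph{Generalized linking theorem with an application to a semilinear Schr\"odinger equation}, Adv. Differential Equations \textbf{3} (1998), 441--472.

\bibitem{LS} A. C. Lazer and S. Solimini, \emph{Nontrivial solutions of operator equations and Morse indices of critical points of min-max type}, Nonlinear Anal. \textbf{12} (1988), 761--775.

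\bibitem{LNN} L. M. Lerman, P. E. Naryshkin and A. I. Nazarov, \emph{Abundance of entire solutions to nonlinear elliptic equations by the variational method}, arXiv:1811.03143.

\bibitem{P1} A. Pankov, \emph{Bounded and Almost Periodic Solutions of Nonlinear Operator Differential Equations}, Kluwer, Dordrecht, 1990.

\bibitem{P2} A. Pankov, \emph{Periodic nonlinear Schr\"odinger equation with application to photonic crystals}, Milan J. Math. \textbf{73} (2005), 259--287.

\bibitem{PF} L. Pastur and A. Figotin, \emph{Spectra of Random and Almost-Periodic Operators}, Springer, Berlin, 1992.

\bibitem{STT} E. Serra, M. Tarallo and S. Terracini, \emph{On the existence of homoclinic solutions for almost periodic second order systems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{13} (1996), 783--812.

\bibitem{Sp} G. S. Spradlin, \emph{An almost periodic function of several variables with no local minimum}, Rend. Istit. Mat. Univ. Trieste \textbf{28} (1996), 371--381.

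\bibitem{T} K. Tanaka, \emph{Morse indices at critical points related to the symmetric mountain pass theorem and applications}, Comm. Partial Differential Equations \textbf{14} (1989), 99--128.

\bibitem{Va} V. S. Varadarajan, \emph{Groups of automorphisms of Borel spaces}, Trans. Amer. Math. Soc. \textbf{109} (1963), 191--220.

\bibitem{Vi} C. Viterbo, \emph{Indice de Morse des points critiques obtenus par minimax}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5} (1988), 221--225.

\end{thebibliography}
\end{document}
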